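\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=80pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Spech}{\mathrm{Spc}^{h}}
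\newcommand{\Specc}{\mathrm{Spec}^{\mathrm{cons}}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\fmod}{\mathsf{mod}\,}

\begin{document}
\title[Compact spaces as constructible spectra]{Compact spaces as constructible spectra of rigid 2-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every second countable compact $T_1$-space, and every compact Hausdorff space, is the constructible spectrum of a rational rigid 2-ring. So these spectra need not be totally disconnected, and they need not be Hausdorff, which answers a question of Barthel, Hyslop and Ramzi. The proof attaches to each homeomorphism of a profinite set a 2-ring whose homological primes are the minimal closed invariant subsets.
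\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Constructible spectra}
Let $\cC$ be a rigid 2-ring, meaning a small idempotent complete stably symmetric monoidal $\infty$-category in which all objects are dualisable. Its {\em homological spectrum} $\Spech\cC$, see \cite{BKS, Ba1}, labels the abelian residue fields of $\cC$ and surjects onto the Balmer spectrum $\Spc\,\cC$. Barthel, Hyslop and Ramzi \cite{BHR} recently disproved Balmer's conjecture that this surjection is always a bijection. For rational $\cC$, they also identified $\Spech\cC$ with the {\em constructible spectrum} $\Specc\cC$, in the sense of Burklund, Schlank and Yuan \cite[Appendix~A]{BSY}. This puts a compact $T_1$ topology on the set of homological primes. Throughout the paper, compact spaces are not assumed to be Hausdorff.

In related settings the analogous spaces are better separated. For a commutative ring one obtains the prime spectrum with its patch topology, which is profinite. The universal functors from an additive rigid category to abelian tensor categories also form a profinite set, see \cite{BK} and \cite[\S 1.3]{GHS}. Constructible spectra of $T(n)$-local commutative algebras are compact Hausdorff, by \cite[Theorem~A.65]{BSY}. Whether $\Specc\cC$ is Hausdorff for every rational rigid 2-ring is left open in \cite[\S 1.2]{BHR}, where the question is shown to be equivalent to a uniform bound in the exact-nilpotence condition.

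That question is part of a wider problem, which Hochster \cite{Ho} solved for Zariski spectra of rings: {\em which topological spaces are constructible spectra?} We solve this problem for second countable spaces and for Hausdorff spaces.

\subsection*{Spaces of minimal sets}
A {\em system} $(Y,\theta)$ is a profinite set $Y$ with a homeomorphism $\theta:Y\to Y$. We write $\Min(Y)$ for the set of minimal non-empty closed invariant subsets of $Y$. It has a topology in which the closed sets are the subsets $\Min(Z)$, for $Z\subset Y$ closed and invariant. If $\theta$ is the identity we recover $Y$, but in general $\Min(Y)$ is far from profinite. For instance, periodic orbits can approach two different fixed points at once.

\subsection*{Main results} Call a topological space {\em realisable} if it is homeomorphic to $\Specc\cC$ for some rational rigid 2-ring $\cC$.

\begin{thmA}\label{ThmA}${}$
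\begin{enumerate}
\item A second countable space is realisable if and only if it is compact and $T_1$.
\item A Hausdorff space is realisable if and only if it is compact.
\item In a realisable space, the open $F_\sigma$-sets form a basis. Consequently, there are compact $T_1$-spaces which are not realisable.
\end{enumerate}
\end{thmA}

We do not know whether every compact $T_1$-space with a basis as in (3) is realisable. Parts (1) and (2) are deduced from the following computation.

\begin{thmA}\label{ThmB}
For every system $(Y,\theta)$ there is a rational rigid 2-ring $\cC(Y,\theta)$ with
$$\Specc\cC(Y,\theta)\;\simeq\;\Min(Y).$$
\end{thmA}

Up to summands, the objects of $\cC(Y,\theta)$ are families over $Y$ of complexes over Laurent series in $T$, which are invariant under the combination of $\theta$ and $T\mapsto T^2$. To a morphism $f$ out of the unit we attach a continuous function $\lambda_f:Y\to[0,1]$, which measures how far $f$ is from being split modulo high powers of $T$. The central fact is that $f$ is $\otimes$-nilpotent as soon as $\lambda_f$ has no zeros.

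Several ingredients are borrowed. Like the counterexample in \cite{BHR}, the construction relies on the semisimplicity of Deligne's categories \cite{De}; here they serve to make an infinite direct sum dualisable. Recording the kernel of a homological monoidal functor at the unit object is a technique used in \cite{BKS} and \cite[\S 4.3]{Co}. The function $\lambda_f$ is produced by Tate's limiting argument for canonical heights, see \cite{CaS}. The systems behind Theorem~\ref{ThmA} are variants of Bratteli--Vershik systems \cite{HPS} and of codings of rotations \cite{MH}.

\subsection*{Organisation of the paper}
Section~\ref{SecPrel} lists the results we quote.

Part~\ref{Part1} proves Theorem~\ref{ThmB}. Section~\ref{SecPointed} describes the constructible topology through morphisms out of the unit. Section~\ref{SecDepth} studies such morphisms over power series, and Section~\ref{SecFix} constructs $\cC(Y,\theta)$ and determines its spectrum.

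Part~\ref{Part2} applies this. Section~\ref{SecMin} builds systems with prescribed spaces of minimal sets and completes the proof of Theorem~\ref{ThmA}. Section~\ref{SecEx} contains examples.

\section{Preliminaries}\label{SecPrel}

\subsection{Homological spectra}

\subsubsection{}\label{Defmod} Let $\bt$ be an essentially small rigid tensor triangulated category. We use the following facts from \cite{BKS, Ba1}. The category $\fmod\bt$ of finitely presented additive presheaves on $\bt$ is abelian and symmetric monoidal. The Yoneda embedding $A\mapsto\hat A$ is monoidal and homological, the functors $\hat A\otimes-$ are exact, and every object of $\fmod\bt$ is the image of $\hat h$ for some morphism $h$ in $\bt$. Replacing $\bt$ by its idempotent completion does not change $\fmod\bt$.

\subsubsection{} The {\bf homological spectrum} $\Spech\bt$ is the set of maximal proper Serre $\otimes$-ideals in $\fmod\bt$. A tensor triangulated functor $\bt\to\bt'$ extends to an exact monoidal functor $\fmod\bt\to\fmod\bt'$, and taking preimages gives a map $\Spech\bt'\to\Spech\bt$, see \cite[\S 5]{Ba2}. The assignment $\cB\mapsto\{A\,|\,\hat A\in\cB\}$ is a surjection $\Spech\bt\to\Spc\,\bt$, by \cite{Ba1}.

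\subsection{Constructible spectra}

\subsubsection{} A rigid 2-ring is {\bf rational} if $\pi_0\End(\unit)$ is a $\mQ$-algebra. The above notions are applied to a 2-ring through its homotopy category.

\subsubsection{}\label{Cons} We need only the following properties of $\Specc$, from \cite[Theorem~A.3]{BSY} and \cite[Part~II]{BHR}.
\begin{enumerate}
\item It is a contravariant functor from rigid 2-rings to compact $T_1$-spaces.
\item The closed subsets of $\Specc\cC$ are precisely the images of the maps $\Specc\cD\to\Specc\cC$ induced by morphisms $\cC\to\cD$ of rigid 2-rings.
\item For rational $\cC$, there is a natural bijection $\Specc\cC\simeq\Spech\cC$, see \cite[Theorem~7.1]{BHR}.
\end{enumerate}

\subsection{Deligne's categories}\label{SecDel}
For a field $k$ of characteristic zero and $\delta\in k$, the category $\Rep(GL_\delta)$ is the free idempotent complete $k$-linear rigid symmetric monoidal category on an object of dimension $\delta$, see \cite[Proposition~10.3]{De}. It satisfies $\End(\unit)=k$. If $\delta\notin\mZ$ it is semisimple, by \cite[Th\'eor\`eme~10.5]{De}.

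\subsection{Notation and conventions}

\subsubsection{} We set $\mN=\{0,1,2,\ldots\}$. The zero 2-ring realises the empty space, so we assume that all systems, and all spaces to be realised, are non-empty.

\subsubsection{}\label{Dyn} Consider a system $(Y,\theta)$. A subset $Z$ is {\bf invariant} if $\theta Z=Z$. A non-empty closed set $Z$ with $\theta^{-1}Z\subset Z$ contains the non-empty closed invariant set $\bigcap_{n\in\mN}\theta^{-n}Z$, and hence a minimal set. For $U\subset Y$ open, we write
$$[U]\;=\;\{M\in\Min(Y)\,|\,M\cap U\neq\varnothing\}.$$
These are exactly the open subsets of $\Min(Y)$. Those with $U$ clopen form a basis.

\part{The 2-ring of a dynamical system}\label{Part1}

\section{Pointed objects and the constructible topology}\label{SecPointed}
Let $\bt$ be as in \ref{Defmod}.

\subsection{Multiplicative sets}

\subsubsection{} A {\bf pointed object} is a morphism $f:\unit\to A$ in $\bt$, considered up to isomorphism under $\unit$. We abbreviate $f\otimes f'$ to $ff'$ and $f^{\otimes n}$ to $f^n$. Given a distinguished triangle
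$$B\xrightarrow{g}\unit\xrightarrow{f}A\to B[1],$$
we write $f^\perp:\unit\to B^\vee$ for the dual of $g$. For a pointed object $h$, duality identifies $hf$ with $f\circ h^\vee$. Therefore
\begin{equation}\label{EqPerp}
hf=0\quad\Leftrightarrow\quad h\mbox{ factors through }f^\perp.
\end{equation}
In particular $ff^\perp=0$.

\begin{definition}
A set of pointed objects is {\bf multiplicative} if it contains $\id_\unit$, is closed under products and contains no zero morphism.
\end{definition}

Every multiplicative set lies in a maximal one, by Zorn's lemma.

\begin{lemma}\label{LemMax}
For a maximal multiplicative set $\Sigma$ and a pointed object $f$, the following are equivalent:
\begin{enumerate}
\item[(a)] $f\in\Sigma$.
\item[(b)] Some element of $\Sigma$ factors through $f$.
\item[(c)] $hf^n\neq0$ for all $h\in\Sigma$ and $n\in\mN$.
\item[(d)] $(f^n)^\perp\notin\Sigma$ for all $n\in\mN$.
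\end{enumerate}
\end{lemma}
\begin{proof}
Trivially (a) implies (b). If $h'\in\Sigma$ factors through $f$, then the non-zero morphism $h(h')^n$ factors through $hf^n$, so (b) implies (c). Under (c), the products $hf^n$ form a multiplicative set containing $\Sigma$ and $f$, which gives (a). By \eqref{EqPerp}, condition (c) fails if and only if some element of $\Sigma$ factors through some $(f^n)^\perp$. As (a) and (b) are equivalent, this happens if and only if (d) fails.
\end{proof}

\begin{prop}\label{PropPrimes}
The assignment
$$\cB\;\mapsto\;\Sigma(\cB)=\{f\,|\,\ker\hat f\in\cB\}$$
is a bijection from $\Spech\bt$ to the set of maximal multiplicative sets. Under this bijection, the map induced by a tensor triangulated functor is given by taking preimages.
\end{prop}
\begin{proof}
For any proper Serre $\otimes$-ideal $\cB$, the set $\Sigma(\cB)$ is multiplicative. Indeed, $\hat\unit\notin\cB$, and for $f:\unit\to A$ we have $ff'=(A\otimes f')\circ f$, where the kernel of $\hat A\otimes\hat f'$ is $\hat A\otimes\ker\hat f'$.

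Say that $f:\unit\to A$ kills $N\in\fmod\bt$ if $\hat f\otimes N:N\to\hat A\otimes N$ is zero. For a multiplicative set $\Sigma$, let $\cB(\Sigma)$ consist of the objects killed by some element of $\Sigma$. If $f$ kills $N$, then it kills all objects $N\otimes N'$, and all subquotients of $N$ by exactness of $\hat A\otimes-$. If moreover $f'$ kills $N'$, then $ff'$ kills each extension of $N'$ by $N$. As no element of $\Sigma$ kills $\hat\unit$, we find that $\cB(\Sigma)$ is a proper Serre $\otimes$-ideal.

Both constructions preserve inclusions. They thus restrict to mutually inverse bijections on maximal elements, once we show that
$$\Sigma\subset\Sigma(\cB(\Sigma))\qquad\mbox{and}\qquad\cB\subset\cB(\Sigma(\cB)).$$
The first inclusion holds because $f$ kills $K=\ker\hat f$: the composite $K\to\hat A\otimes K\hookrightarrow\hat A$ is the restriction of $\hat f$. For the second, write $N\in\cB$ as $\im\,\hat h$ with $h:A\to A'$. Let $g:A\otimes (A')^\vee\to\unit$ be adjoint to $h$, and let $f$ be the morphism from $\unit$ to the cone of $g$. Then $\ker\hat f=\im\,\hat g$ is a quotient of a tensor multiple of $N$, so $f\in\Sigma(\cB)$. The relation $f\circ g=0$ is adjoint to $f\otimes h=0$, which implies that $f$ kills $N$.

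The last statement follows because the extension of a tensor triangulated functor to $\fmod\bt$ preserves kernels.
\end{proof}

\subsection{Closed sets} Let $\cC$ be a rational rigid 2-ring. By \ref{Cons}(3) and Proposition~\ref{PropPrimes}, we can regard the points of $\Specc\cC$ as maximal multiplicative sets. Put
$$V(f)\;=\;\{\Sigma\in\Specc\cC\,|\,f\in\Sigma\}.$$

\begin{prop}\label{PropClosed}
The sets $V(f)$ are closed, and every closed subset of $\Specc\cC$ is an intersection of such sets.
\end{prop}
\begin{proof}
Consider a morphism $G:\cC\to\cD$ and the corresponding closed set $Z$ from \ref{Cons}(2). We claim that $\Sigma\in Z$ if and only if $G(h)\neq0$ for all $h\in\Sigma$. The condition is clearly necessary. If it holds, then $G(\Sigma)$ lies in a maximal multiplicative set. The preimage of that set is multiplicative and contains $\Sigma$, so equals $\Sigma$.

Hence, for $\Sigma\notin Z$, there is $h\in\Sigma$ with $G(h)=0$. Then $G(h^\perp)$ is a split monomorphism, so it belongs to all maximal multiplicative sets of $\cD$ by Lemma~\ref{LemMax}. Thus $Z\subset V(h^\perp)$, whereas $\Sigma\notin V(h^\perp)$. This proves the second statement.

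Now take $f:\unit\to A$. Since $\cC$ is rational, the free commutative algebra $\Sym(\unit)$ in $\Ind\,\cC$ is the polynomial algebra $\unit[x]$. Consider the commutative algebra
$$E=\Sym(A)\otimes_{\unit[x]}\unit,$$
where $x$ acts by $f$ on the left and by $1$ on the right. As an object, $E$ is the cofibre of $x-1$ on $\Sym(A)$, so it is the colimit of
$$\unit\xrightarrow{f}A\xrightarrow{f}\Sym^2A\xrightarrow{f}\cdots.$$
Let $\cD$ be the rigid 2-ring of compact $E$-modules and $G=E\otimes-$. By compactness of $\unit$, we have $G(h)=0$ if and only if the product of $h$ with $\unit\to\Sym^nA$ is zero for some $n$. This product is zero precisely when $hf^n=0$, since $f^n$ is fixed by the symmetriser on $A^{\otimes n}$, whose image is $\Sym^nA$. By the claim and Lemma~\ref{LemMax}(c), the closed set corresponding to $G$ is $V(f)$.
\end{proof}

\begin{corollary}\label{CorFsigma}
The open $F_\sigma$-sets form a basis of $\Specc\cC$.
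\end{corollary}
\begin{proof}
By Lemma~\ref{LemMax}(d), the complement of $V(f)$ is $\bigcup_{n}V((f^n)^\perp)$.
\end{proof}

\section{Pointed complexes over power series}\label{SecDepth}
Fix a system $(Y,\theta)$ for the rest of Part~\ref{Part1}. We set
$$k=\mQ(t),\qquad R=k[[T]],\qquad R_r=R/T^rR.$$

\subsection{The coefficient category}

\subsubsection{} For $m\in\mN$, let $\bs_m$ be the semisimple category $\Rep(GL_{t-m})$ over $k$, with generating object $W_m$. The universal property in Section~\ref{SecDel} gives $k$-linear symmetric monoidal functors
$$\bs_m\to\bs_{m+1},\qquad W_m\mapsto\unit\oplus W_{m+1}.$$
Let $\bs$ be the colimit of this sequence. It is rigid, satisfies $\End(\unit)=k$, and every finite diagram in $\bs$ comes from some $\bs_m$.

In $\bs$, the object $W:=W_0$ decomposes as $\unit^{\oplus m}\oplus W_m$ for every $m$. For $j\in\mN$, we write
$$e_j:\unit\to W\qquad\mbox{and}\qquad\varepsilon_j:W\to\unit$$
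for the inclusion and projection of the copy of $\unit$ which is split off from $W_j$. So $\varepsilon_i\circ e_j=\delta_{ij}$.

The automorphism $t\mapsto t-1$ of $k$ yields semilinear equivalences $\bs_m\to\bs_{m+1}$ with $W_m\mapsto W_{m+1}$, compatible with the above functors. They induce a semilinear symmetric monoidal functor $\Phi_0:\bs\to\bs$. It sends $W$ to its summand $W_1$, and $e_j,\varepsilon_j$ to $e_{j+1},\varepsilon_{j+1}$.

\begin{definition}
The category $\ba$ has the same objects as $\bs$. A morphism $A\to B$ in $\ba$ is a formal power series $h=\sum_{n\in\mN}h_nT^n$ in which each $h_n$ is a locally constant function $Y\to\bs(A,B)$. The functor $\Phi:\ba\to\ba$ is $\Phi_0$ on objects, and on morphisms it is given by
$$(\Phi h)(y)\;=\;\sum_{n}\Phi_0(h_n(\theta y))\,T^{2n}.$$
\end{definition}

Composition and tensor product of morphisms are taken pointwise on $Y$, using multiplication of power series. This makes $\ba$ an additive rigid symmetric monoidal category, and $\Phi$ a $\mQ$-linear symmetric monoidal functor. For $y\in Y$ and $r\ge1$, evaluation at $y$ and reduction modulo $T^r$ give a symmetric monoidal functor
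$$\rho_{y,r}:\ba\to\bs\otimes_kR_r.$$

\subsection{Depth and exponent} A {\bf pointed complex} is a chain map $f:\unit\to A$ to a bounded cochain complex $A$ over $\ba$. We form $ff'$ and $f^\perp$ with the usual tensor products, cones and duals of complexes.

\begin{definition} Consider a pointed complex $f:\unit\to A$, a point $y\in Y$ and $r\ge1$.
\begin{enumerate}
\item The {\bf depth} $\sigma_f(y,r)$ is the least $s\in\mN$ for which there is a chain map $h:\rho_{y,r}A\to\unit$ with $h\circ\rho_{y,r}f=T^s$.
\item The {\bf exponent} $u_f(y,r)$ is the least $u\in\mN$ for which $T^u\rho_{y,r}f$ is nullhomotopic.
\end{enumerate}
\end{definition}

Both numbers are at most $r$. For fixed $r$ they are locally constant in $y$.

\begin{lemma}\label{LemFormal} For pointed complexes $f,f'$, we have:
\begin{enumerate}
\item $\sigma_f(y,r)\le\sigma_f(y,r+1)$.
\item $\sigma_{ff'}\le\sigma_f+\sigma_{f'}$.
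\item If $T^cf'$ factors through $f$ in $K^b\ba$, then $\sigma_f\le\sigma_{f'}+c$.
\item $u_{f^\perp}=\sigma_f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Homotopic endomorphisms of $\unit$ are equal. Parts (1)--(3) thus follow by reducing, tensoring and composing the chain maps $h$ in the definition. For (4), let $g:B\to\unit$ be the fibre of $\rho_{y,r}f$. Then $T^sg$, or equivalently its dual, is nullhomotopic if and only if $T^s\id_\unit$ factors through $\rho_{y,r}f$.
\end{proof}

The next properties depend on the semisimplicity of the categories $\bs_m$.

\begin{prop}\label{PropDepth} Let $f$ be a pointed complex and $y\in Y$.
\begin{enumerate}
\item $\sigma_f(y,r)+u_f(y,r)=r$. Hence $\sigma_{f^\perp}(y,r)=r-\sigma_f(y,r)$.
\item $\sigma_{\Phi f}(y,2r)=2\sigma_f(\theta y,r)$.
\item Let $n\ge1$ and $c\in\mN$. If $\sigma_f(y,r)\ge r/n-c$ for all $r$, then $u_{f^n}(y,r)\le nc$ for all $r$.
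\end{enumerate}
\end{prop}

The proof is a reduction to linear algebra over $R$. We identify free $R_N$-modules of finite rank with sums of copies of $\unit$ in $\bs\otimes_kR_N$.

\begin{lemma}\label{LemLift}
Consider a pointed complex $f:\unit\to A$, a point $y\in Y$ and $N\ge1$. There are a bounded complex $P$ of free $R$-modules of finite rank, a cycle $p\in P^0$, and an isomorphism of complexes
$$\rho_{y,N}A\;\simeq\;P/T^NP\,\oplus\,A'$$
under which $\rho_{y,N}f$ corresponds to $(p,0)$.
\end{lemma}
\begin{proof}
We first prove a statement about matrices. Let $d_1,\ldots,d_l$ be consecutive maps between free $R$-modules of finite rank, such that each $d_{i+1}d_i$ is divisible by $T^{lq}$. We claim that they are congruent modulo $T^q$ to maps which form a complex.

For $l=1$ there is nothing to prove. For $l>1$, choose bases in which $d_1$ is diagonal, and replace the diagonal entries divisible by $T^q$ with zero. Let $F$ be the span of the basis vectors in the target of $d_1$ which belong to the remaining entries. The restriction of $d_2$ to $F$ is divisible by $T^{(l-1)q}$, and we replace it with zero. Now $d_2$ factors through the quotient by $F$. The induction hypothesis applies to the sequence of $l-1$ maps starting at this quotient, and the claim follows.

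Take $l\ge1$ such that $A$ is contained in $l+1$ consecutive degrees. The chain map $\rho_{y,2lN}f$ and its target are defined over some $\bs_m$. Each object of $\bs_m$ is a sum of copies of $\unit$ and of an object which has no non-zero morphisms to or from $\unit$ in $\bs_m$. Consequently, $\rho_{y,2lN}A$ has a direct summand $Q$ which is a complex of free $R_{2lN}$-modules, and the component of $f$ in the complement is zero. By the claim with $q=2N$, the reduction of $Q$ modulo $T^{2N}$ lifts to a complex $P$ over $R$. We lift $f$ to an element $p\in P^0$, so that $dp$ is divisible by $T^{2N}$.

As $R$ is a discrete valuation ring, $P$ is a direct sum of shifts of $R$ and of complexes $R\xrightarrow{T^a}R$. Replace $T^a$ with zero whenever $a\ge N$. For each remaining summand $R\xrightarrow{T^a}R$ in degrees $0,1$, the component of $p$ is divisible by $T^N$, and we replace it with zero. Now $p$ is a cycle, and nothing has changed modulo $T^N$.
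\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropDepth}]
Take $(P,p)$ as in Lemma~\ref{LemLift} and set $H=H^0(P)$. The map $H/T^rH\to H^0(P/T^rP)$ is injective. So, for $r\le N$,
\begin{equation}\label{EqAnn}
\mbox{the annihilator of $[p]$ in $H/T^rH$ is generated by }T^{u_f(y,r)}.
\end{equation}

For (1), take $N=r$. Since $R_r$ is self-injective, every linear map $H^0(P/T^rP)\to R_r$ comes from a chain map. For the same reason, the values of these linear maps on an element with annihilator $(T^u)$ are exactly the multiples of $T^{r-u}$. This proves the first formula, and Lemma~\ref{LemFormal}(4) gives the second.

For (2), apply Lemma~\ref{LemLift} to $(f,\theta y,r)$. A pair as in that lemma for $(\Phi f,y,2r)$ is obtained from $(P,p)$ by base change along the flat homomorphism $R\to R$ with $t\mapsto t-1$ and $T\mapsto T^2$. This turns the annihilator $(T^u)$ in \eqref{EqAnn} into $(T^{2u})$. So $u_{\Phi f}(y,2r)=2u_f(\theta y,r)$ and we conclude by (1).

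For (3), let $N$ be arbitrary. We can write $H/T^NH=\bigoplus_iR/T^{a_i}R$, with $1\le a_i\le N$, in such a way that $[p]$ has components $T^{s_i}$ with $0\le s_i\le a_i$. By \eqref{EqAnn} we have $u_f(y,a_i)\ge a_i-s_i$, so
$$s_i\;\ge\;\sigma_f(y,a_i)\;\ge\;a_i/n-c.$$
The module $(H/T^NH)^{\otimes n}$ is the sum, over all $(i_1,\ldots,i_n)$, of the modules $R/T^aR$ with $a=\min(a_{i_1},\ldots,a_{i_n})$. The corresponding component of $[p]^{\otimes n}$ is $T^s$, where
$$s\;=\;s_{i_1}+\cdots+s_{i_n}\;\ge\;a-nc.$$
Hence $T^{nc}$ annihilates $[p]^{\otimes n}$, and therefore also its image $[p^{\otimes n}]$ in $H^0(P^{\otimes n}/T^NP^{\otimes n})$. This means that $u_{f^n}(y,N)\le nc$.
\end{proof}

\subsection{Passing to the limit} The following lemma is a version of the familiar fact that phantom maps compose to zero, compare \cite{ChS}.

\begin{lemma}\label{LemPhantom}
If $u_f(y,r)=0$ for all $y$ and $r$, then $f^2$ is zero in $K^b\ba$.
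\end{lemma}
\begin{proof}
For each $r$, we can partition $Y$ into finitely many clopen sets on which $\rho_{y,r}f$ and its target do not depend on $y$. Choosing a nullhomotopy on each of them, we obtain $h_r:\unit\to A^{-1}$ in $\ba$ for which $f_r:=f-dh_r$ is divisible by $T^r$. Put $h_0=0$, $f_0=f$ and
$$w_r=(h_{r+1}-h_r)\otimes f_r+f_{r+1}\otimes(h_{r+1}-h_r).$$
Then $dw_r=f_r\otimes f_r-f_{r+1}\otimes f_{r+1}$, and $w_r$ is divisible by $T^r$. So $w=\sum_{r\in\mN}w_r$ is a morphism in $\ba$, and $dw=f\otimes f$.
\end{proof}

\section{The category of fixed points and its spectrum}\label{SecFix}

\subsection{Construction}

\subsubsection{} Let $\cK$ be the $\infty$-category obtained from the category of bounded complexes over $\ba[T^{-1}]$ by inverting the chain homotopy equivalences. It is stably symmetric monoidal and rigid, with homotopy category $K^b(\ba[T^{-1}])$. The functor $\Phi$ induces an exact symmetric monoidal endofunctor of $\cK$.

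\begin{definition}
We let $\cK^\Phi$ be the equaliser of $\id$ and $\Phi$ in stably symmetric monoidal $\infty$-categories. Its idempotent completion is denoted by $\cC(Y,\theta)$.
\end{definition}

An object of $\cK^\Phi$ is a pair $(A,\alpha)$, with $A\in\cK$ and $\alpha:A\xrightarrow{\sim}\Phi A$. Mapping spectra are computed as equalisers, so there is a fibre sequence
\begin{equation}\label{EqFib}
\map_{\cK^\Phi}(\unit,(A,\alpha))\;\to\;\map_{\cK}(\unit,A)\;\xrightarrow{f\mapsto\alpha f-\Phi f}\;\map_{\cK}(\unit,\Phi A),
\end{equation}
natural in $(A,\alpha)$. An object in a limit of symmetric monoidal $\infty$-categories is dualisable when its components are, see \cite[Proposition~4.6.1.11]{Lu}. It follows that $\cC(Y,\theta)$ is a rigid 2-ring. It is rational by \eqref{EqFib}.

For the rest of this section, $\bt$ is the homotopy category of $\cK^\Phi$.

\begin{lemma}\label{LemForget}
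If a pointed object $f$ of $\bt$ becomes zero in $\cK$, then $f^2=0$.
\end{lemma}
\begin{proof}
By \eqref{EqFib}, we have $f=\partial h$ for some $h\in\pi_1\map_{\cK}(\unit,\Phi A)$, where $\partial$ is the connecting map. By naturality, $f^2=(A\otimes f)\circ f$ equals $\partial(\Phi(A\otimes f)\circ h)$. This is zero since $A\otimes f$ is zero in $\cK$.
\end{proof}

\subsection{The canonical depth}

\subsubsection{}\label{Models} A {\bf model} for a pointed object $f$ of $\bt$ is a pointed complex which is isomorphic to $f$, under $\unit$, in $K^b(\ba[T^{-1}])$. Models exist, since we can multiply the differentials and a representative of $f$ by a large power of $T$.

If a pointed complex $f_1$ factors through a pointed complex $f_0$ in $K^b(\ba[T^{-1}])$, then clearing denominators and applying Lemma~\ref{LemFormal}(3) shows that $\sigma_{f_0}-\sigma_{f_1}$ is bounded above, uniformly in $(y,r)$. In particular, the depths of two models for the same pointed object differ by a bounded function.

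\begin{lemma}\label{LemTate}
For a pointed object $f$ of $\bt$, there is a unique continuous function $\lambda_f:Y\to[0,1]$ with the following property. For each model $f_0$ there is $c\in\mN$ such that
\begin{equation}\label{EqTate}
|\sigma_{f_0}(y,2^j)-2^j\lambda_f(\theta^jy)|\;\le\;c\qquad\mbox{for all }y\in Y,\ j\in\mN.
\end{equation}
\end{lemma}
\begin{proof}
Since $f$ is a morphism in $\cK^\Phi$, the pointed complex $\Phi f_0$ is a model for $f$ as well. By \ref{Models} and Proposition~\ref{PropDepth}(2), there is $c$ with
$$|\sigma_{f_0}(y,2r)-2\sigma_{f_0}(\theta y,r)|\le c$$
for all $y,r$. Hence the locally constant functions
$$\lambda_j:Y\to[0,1],\qquad y\mapsto2^{-j}\sigma_{f_0}(\theta^{-j}y,2^j)$$
satisfy $|\lambda_{j+1}-\lambda_j|\le2^{-j-1}c$. They converge uniformly to a continuous function $\lambda_f$ with $|\lambda_f-\lambda_j|\le2^{-j}c$, which is \eqref{EqTate}. Conversely, \eqref{EqTate} forces $\lambda_f=\lim_j\lambda_j$. The limit does not depend on the model, by \ref{Models}.
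\end{proof}

We call $\lambda_f$ the {\bf canonical depth} of $f$.

\begin{prop}\label{PropLambda} Let $f,f'$ be pointed objects of $\bt$.
\begin{enumerate}
\item We have $\lambda_{\id}=0$ and $\lambda_{f^\perp}=1-\lambda_f$. If $f=0$ then $\lambda_f=1$.
\item $\max(\lambda_f,\lambda_{f'})\le\lambda_{ff'}\le\lambda_f+\lambda_{f'}$.
\item $\lambda_f(y)\le2\lambda_f(\theta y)$ for all $y\in Y$.
\item If $\lambda_f$ has no zeros on a closed invariant set $Z$, then $\lambda_{f^n}=1$ on $Z$ for some $n$.
\item If $\lambda_f$ has no zeros on $Y$, then $f^n=0$ for some $n$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) follows from the definitions and Proposition~\ref{PropDepth}(1). In (2), the first inequality holds by \ref{Models}, as $ff'$ factors through $f$ and through $f'$. The second follows from Lemma~\ref{LemFormal}(2).

Fix a model $f_0$ and $c$ as in \eqref{EqTate}. Lemma~\ref{LemFormal}(1), at the point $\theta^{-j}y$, yields
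$$2^j\lambda_f(y)-c\;\le\;2^{j+1}\lambda_f(\theta y)+c$$
for all $j$. This proves (3).

For (4), compactness of $Z$ allows us to choose $n$ with $\lambda_f\ge2/n$ on $Z$. For $y\in Z$ and $2^j\le r<2^{j+1}$, we then find
$$\sigma_{f_0}(y,r)\;\ge\;\sigma_{f_0}(y,2^j)\;\ge\;2^{j+1}/n-c\;\ge\;r/n-c.$$
By Proposition~\ref{PropDepth}(3), it follows that $u_{f_0^n}(y,r)\le nc$ for all $y\in Z$ and all $r$. Equivalently, $\sigma_{f_0^n}(y,r)\ge r-nc$, so $\lambda_{f^n}=1$ on $Z$.

If $Z=Y$, the same bound shows that Lemma~\ref{LemPhantom} applies to $T^{nc}f_0^n$. So $f^{2n}$ is zero in $\cK$, where $T$ is invertible. By Lemma~\ref{LemForget} we have $f^{4n}=0$, proving (5).
\end{proof}

We also need a supply of pointed objects. This is where the object $W$ enters.

\begin{lemma}\label{LemSupply}
For every clopen $U\subset Y$, there is a pointed object $f_U$ of $\bt$ such that, for $M\in\Min(Y)$,
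$$M\cap U=\varnothing\quad\Leftrightarrow\quad\lambda_{f_U}=1\mbox{ on }M.$$
\end{lemma}
\begin{proof}
Let $\chi$ be the characteristic function of $U$, and consider the following morphisms in $\ba$:
$$\tau=\sum_{j\in\mN}T^{2^{j+1}}\,e_j\circ\varepsilon_j\,:\,W\to W,\qquad f(y)=\sum_{j\in\mN}\chi(\theta^jy)\,T^{2^j}e_j\,:\,\unit\to W.$$
Let $A$ be the complex $W\xrightarrow{\tau}W$ in degrees $-1,0$, so that $f:\unit\to A$ is a pointed complex. Applying $\Phi$ to either series removes the term $j=0$. Thus $A$ is the direct sum of $\Phi A$ and $\unit\xrightarrow{T^2}\unit$, and the projection $\alpha:A\to\Phi A$ satisfies $\alpha\circ f=\Phi f$. In $\cK$, the morphism $\alpha$ is invertible. By \eqref{EqFib}, $f$ is a model for a pointed object $f_U:\unit\to(A,\alpha)$ of $\bt$.

If $M\cap U=\varnothing$, then $f(y)=0$ for all $y\in M$, so $\lambda_{f_U}=1$ on $M$. Suppose instead that $y\in M\cap U$. Modulo $T^{2^{j+1}}$, the morphism $\varepsilon_j$ is a chain map $A\to\unit$. At the point $\theta^{-j}y$ it satisfies $\varepsilon_j\circ f=T^{2^j}$. Therefore
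$$\sigma_f(\theta^{-j}y,2^{j+1})\le2^j\quad\mbox{for all }j,$$
and \eqref{EqTate} gives $\lambda_{f_U}(\theta y)\le1/2$. Since $\theta y\in M$, this concludes the proof.
\end{proof}

\subsection{The spectrum} For $M\in\Min(Y)$, let $\Sigma_M$ be the set of pointed objects $f$ of $\bt$ for which $\lambda_f$ vanishes on $M$. The following is the precise form of Theorem~\ref{ThmB}.

\begin{theorem}\label{ThmSpec}
The assignment $M\mapsto\Sigma_M$ is a bijection from $\Min(Y)$ to the set of maximal multiplicative sets of $\bt$. It induces a homeomorphism
$$\Min(Y)\;\xrightarrow{\sim}\;\Specc\cC(Y,\theta).$$
\end{theorem}
\begin{proof}
Let $Z_f$ be the zero set of $\lambda_f$. By Proposition~\ref{PropLambda}(2) and (3), these closed sets satisfy
$$Z_{ff'}=Z_f\cap Z_{f'}\qquad\mbox{and}\qquad\theta^{-1}Z_f\subset Z_f.$$
Together with Proposition~\ref{PropLambda}(1), the first relation shows that $\Sigma_M$ is multiplicative. By the second and \ref{Dyn}, a minimal set which meets $Z_f$ is contained in it.

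So if $f\notin\Sigma_M$, then $\lambda_f$ has no zeros on $M$. By Proposition~\ref{PropLambda}(1) and (4), we get $(f^n)^\perp\in\Sigma_M$ for some $n$. No multiplicative set contains both $f$ and $(f^n)^\perp$, and hence $\Sigma_M$ is maximal.

Conversely, let $\Sigma$ be a maximal multiplicative set. No $f\in\Sigma$ has a zero power, so $Z_f\neq\varnothing$ by Proposition~\ref{PropLambda}(5). The sets $Z_f$ with $f\in\Sigma$ are closed under finite intersections, so by compactness their intersection is non-empty. By \ref{Dyn} it contains a minimal set $M$. Then $\Sigma\subset\Sigma_M$, and equality follows from maximality.

Lemma~\ref{LemSupply} states that
\begin{equation}\label{EqBasic}
f_U^\perp\in\Sigma_M\quad\Leftrightarrow\quad M\notin[U].
\end{equation}
Distinct minimal sets are disjoint, so they are separated by a clopen set. Thus $M\mapsto\Sigma_M$ is injective.

It remains to compare the topologies. By \ref{Defmod}, the categories $\bt$ and $\cC(Y,\theta)$ have the same homological spectrum. They also give rise to the same sets $V(f)$. Indeed, for $f:\unit\to A$ in $\cC(Y,\theta)$ there is $A'$ with $A\oplus A'\in\bt$, and $f$ has the same kernel in $\fmod\bt$ as $(f,0):\unit\to A\oplus A'$. Under our bijection, $V(f)$ corresponds to the complement of $[Y\setminus Z_f]$, which is closed. By Proposition~\ref{PropClosed}, the bijection is therefore continuous. It is open by \eqref{EqBasic} and the same proposition.
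\end{proof}

\part{Realisation of compact spaces}\label{Part2}

\section{Systems with a prescribed space of minimal sets}\label{SecMin}

\subsection{Second countable spaces}

\begin{theorem}\label{ThmT1}
Every second countable compact $T_1$-space $X$ is homeomorphic to $\Min(Y)$, for a system $(Y,\theta)$ with $Y$ metrisable.
\end{theorem}

The proof takes up this subsection. We turn a basis of $X$ into a Bratteli diagram, an idea familiar from the ideal theory of AF algebras \cite{BE}, and then read the diagram as a sequence of substitutions.

\subsubsection{Letters} Fix a basis $B_1,B_2,\ldots$ of $X$. For $x\in X$ and $m\in\mN$, let $N_m(x)$ be the intersection of the sets $B_i$ with $i\le m$ and $x\in B_i$; an empty intersection is $X$. The finitely many open sets of the form $N_m(x)$ are the {\bf letters of level $m$}. Letters of different levels are regarded as different, even if they are equal as sets. The letters form a basis of $X$.

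For a letter $a$ of level $m+1$, list the letters of level $m$ which contain $a$, in some order. This list is non-empty. Let $\xi(a)$ be the word formed by three consecutive copies of the list. By repeated substitution, a letter $a$ expands to a word at each lower level. We say that $b$ {\bf occurs in} $a$ if it is a letter of one of these words. We write $|a|$ for the length of the expansion at level $0$, with $|a|=1$ if $a$ has level $0$.

\begin{lemma}\label{LemLetters} Let $b$ be a letter of level $l$ and $x\in X$.
\begin{enumerate}
\item For $m>l$, the letter $b$ occurs in $N_m(x)$ if and only if $x\in b$.
\item If $x\in b$ and $m$ is large enough, then $b$ occurs in every letter of level $m$ containing $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
A letter occurring in $a$ contains $a$. Conversely, $x\in b$ gives a chain $N_m(x)\subset\cdots\subset N_{l+1}(x)\subset b$. This proves (1).

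For (2), since $X$ is $T_1$, the compact set $X\setminus b$ is covered by finitely many $B_i$ which do not contain $x$. Take $m$ larger than their indices and than $l$. If $x'\notin b$, then $x\notin N_m(x')$. So every letter of level $m$ containing $x$ is $N_m(x')$ for some $x'\in b$, and (1) applies.
\end{proof}

\subsubsection{Tilings} A {\bf tiling} consists, for each $m\in\mN$, of a partition of $\mZ$ into intervals, called $m$-tiles, which are labelled by letters of level $m$. We require that a tile with label $a$ has length $|a|$, and that an $(m+1)$-tile with label $a$ is a union of consecutive $m$-tiles whose labels spell $\xi(a)$.

Record, for every $m\in\mN$ and $n\in\mZ$, the label of the $m$-tile containing $n$ and the position of $n$ in that tile. This identifies the set $Y$ of tilings with a closed subset of a countable product of finite sets. We let $\theta$ be translation by $1$. A letter {\bf appears in} a set of tilings if it labels a tile in one of its members.

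For $x\in X$, we choose a tiling $y_x$ as follows. The $m$-tile containing $0$ has label $N_m(x)$, and lies in the middle third of the $(m+1)$-tile containing $0$. These nested tiles exhaust $\mZ$, so their expansions determine a tiling. All its labels contain $x$. Let $M_x$ be the closure of the orbit of $y_x$. By Lemma~\ref{LemLetters}(1),
\begin{equation}\label{EqAppear}
\mbox{a letter $a$ appears in $M_x$}\quad\Leftrightarrow\quad x\in a.
\end{equation}

\begin{lemma}\label{LemNbhd}
For every neighbourhood $U$ of $y_x$, there is $m$ such that each tiling in which $N_m(x)$ appears has a translate in $U$. In particular, if all letters containing $x$ appear in a closed invariant set $Z$, then $M_x\subset Z$.
\end{lemma}
\begin{proof}
Such a tiling has a translate which agrees with $y_x$, at all levels up to $m$, on the $m$-tile of $y_x$ containing $0$. These tiles exhaust $\mZ$.
\end{proof}

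\begin{proof}[Proof of Theorem~\ref{ThmT1}]
By \eqref{EqAppear} and Lemma~\ref{LemLetters}(2), every letter containing $x$ appears in each single tiling of $M_x$. Lemma~\ref{LemNbhd} then shows that $M_x$ is minimal.

Suppose that a minimal set $M$ differs from all $M_x$. By Lemma~\ref{LemNbhd}, the letters which do not appear in $M$ cover $X$. Choose a finite subcover, and $m$ larger than the levels of its members. By Lemma~\ref{LemLetters}(1), in each letter of level $m$ there occurs a member of the subcover. So no letter of level $m$ appears in $M$, contradicting $M\neq\varnothing$. Hence $x\mapsto M_x$ is a surjection $X\to\Min(Y)$.

For a letter $a$, let $U_a$ be the clopen set of tilings in which $0$ lies in a tile with label $a$. By \eqref{EqAppear}, we have $M_x\in[U_a]$ if and only if $x\in a$. As the letters form a basis of a $T_1$-space, the map $x\mapsto M_x$ is injective and open.

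Finally, suppose that $M_x\in[U]$ for an open set $U$. After translating $U$, which does not change $[U]$, we can assume that $y_x\in U$. For $m$ as in Lemma~\ref{LemNbhd}, equation \eqref{EqAppear} shows that $M_{x'}\in[U]$ for all $x'\in N_m(x)$. So the map is continuous.
\end{proof}

\subsection{Hausdorff spaces}

\begin{theorem}\label{ThmT2}
Every compact Hausdorff space $X$ is homeomorphic to $\Min(Y)$ for some system $(Y,\theta)$.
\end{theorem}
\begin{proof}
We can assume that $X$ is a closed subspace of a cube $[0,1]^I$. Fix an irrational number $\beta$ and define $\varphi:\mR/\mZ\to[0,1]$ as twice the distance to $0$. Consider the compact space of triples
$$(x,s,\omega)\;\in\;X\times\mR/\mZ\times\{0,1\}^{I\times\mZ}$$
which satisfy, for all $i\in I$ and $n\in\mZ$,
\begin{equation}\label{EqCode}
\omega(i,n)=1\;\Rightarrow\;\varphi(s+n\beta)\le x_i,\qquad\omega(i,n)=0\;\Rightarrow\;\varphi(s+n\beta)\ge x_i.
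\end{equation}
Let $Y$ be its image in $\{0,1\}^{I\times\mZ}$, and $\theta$ the shift in $n$. By equidistribution of $n\beta$, the number $x_i$ is the density of $\{n\,|\,\omega(i,n)=1\}$. So $\omega\mapsto x$ is a well-defined $\theta$-invariant surjection $\pi:Y\to X$. It is continuous, as $Y$ is a topological quotient of the space of triples. In particular, each minimal set lies in one fibre of $\pi$.

A {\em pattern} is a function from a finite subset of $I\times\mZ$ to $\{0,1\}$. Call it {\em $x$-admissible} if, for some $s$, it satisfies \eqref{EqCode} on its domain with strict inequalities. This is an open condition on $(x,s)$. Let $M_x$ be the closed invariant set of those $\omega\in\pi^{-1}(x)$ whose finite restrictions are all $x$-admissible. On a given finite subset of $I\times\mZ$, only finitely many $s$ produce an equality $\varphi(s+n\beta)=x_i$. So $M_x$ is non-empty, by compactness.

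Since $\mZ\beta$ is dense in $\mR/\mZ$, every $\omega\in\pi^{-1}(x)$ contains a translate of every $x$-admissible pattern. Thus $M_x$ lies in the orbit closure of each point of $\pi^{-1}(x)$, and is the only minimal set in this fibre. Hence $x\mapsto M_x$ is a bijection $X\to\Min(Y)$.

The same observation shows that $M_x$ meets the cylinder set of a pattern if and only if the pattern is $x$-admissible. So the bijection is continuous. It sends a closed set $X'\subset X$ to $\Min(\pi^{-1}X')$, so it is a homeomorphism.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
The conditions in (1) and (2) are necessary by \ref{Cons}(1). They are sufficient by Theorem~\ref{ThmSpec}, combined with Theorem~\ref{ThmT1} or Theorem~\ref{ThmT2}.

The first claim in (3) is Corollary~\ref{CorFsigma}. For the second, take an uncountable set with the cofinite topology. It is compact and $T_1$. Its proper $F_\sigma$-subsets are countable, so its only non-empty open $F_\sigma$-set is the whole space.
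\end{proof}

\section{Examples}\label{SecEx}

\subsection{Spectra which are not Hausdorff}

\begin{example}
The question from \cite{BHR} can be answered without Section~\ref{SecMin}. Let $\theta$ be the shift on $Y=\{0,1\}^{\mZ}$. Any two finite words are subwords of one periodic sequence, whose orbit is a minimal set. So any two non-empty open subsets of $\Min(Y)$ intersect. By Theorem~\ref{ThmSpec}, the space $\Specc\cC(Y,\theta)$ is infinite and no two of its points have disjoint neighbourhoods.
\end{example}

\begin{example}
By Theorem~\ref{ThmA}(1) and the proof of (3), a set with the cofinite topology is realisable if and only if it is countable.
\end{example}

\subsection{Connected spectra}
Theorem~\ref{ThmA}(2) applies to the interval, to all compact manifolds and to the Hilbert cube. For connected spaces, the Balmer spectrum retains none of this geometry.

\begin{prop}
Let $\cC$ be a non-zero rational rigid 2-ring. If $\Specc\cC$ is connected, then $\Spc\,\cC$ is a single point.
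\end{prop}
\begin{proof}
Take $A\in\cC$, with coevaluation $c:\unit\to A\otimes A^\vee$, and a homological prime $\cB$ with multiplicative set $\Sigma$. A pointed object $h$ satisfies $h\otimes A=0$ if and only if $hc=0$. By the proof of Proposition~\ref{PropPrimes}, equation \eqref{EqPerp} and Lemma~\ref{LemMax}, we thus have $\hat A\in\cB$ if and only if $c^\perp\in\Sigma$.

If $c\notin\Sigma$, then $hc^n=0$ for some $h\in\Sigma$ and $n\in\mN$. As $c^n\otimes A$ is a split monomorphism, this implies $h\otimes A=0$. So the closed sets $V(c)$ and $V(c^\perp)$ are complementary. By connectedness, whether $\hat A\in\cB$ does not depend on $\cB$. The surjection $\Spech\cC\to\Spc\,\cC$ is therefore constant.
\end{proof}

\subsection{A universal spectrum}
Let $\cC_\infty$ be the free rational rigid 2-ring on countably many pointed objects. It is the coproduct of countably many copies of the 2-ring $\mathbb{A}^{1,+}$ from \cite{BHR}.

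\begin{corollary}
Every second countable compact $T_1$-space is homeomorphic to a closed subspace of $\Specc\cC_\infty$.
\end{corollary}
\begin{proof}
Take $(Y,\theta)$ as in Theorem~\ref{ThmT1}. There are only countably many clopen sets $U\subset Y$, so the pointed objects $f_U^\perp$ define a morphism $\cC_\infty\to\cC(Y,\theta)$. The induced map on constructible spectra is injective by \eqref{EqBasic}. It is continuous and closed by \ref{Cons}(1) and (2).
\end{proof}

\end{document}
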